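# Sharp convergence rates of Gaussian ODE filters of every order

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gaussian ODE filters solve initial value problems by extended Kalman filtering under a prior with $q$ derivatives. Their global convergence for general $q$ has been an open problem. We prove that the filters EK0 and EK1, and their smoothers, converge with order $q+1$ for every $q$ on all quasi-uniform meshes. For dissipative problems, the order of EK1 uniformly in the stiffness is exactly $q+q/(2q+1)$. We also determine the effect of measurement noise and the asymptotic width of calibrated credible intervals.

## 1. Introduction

ODE filters are used with $q$ as large as 11 [6], but their convergence theory covers much less. The best previous results known to me are these.

- Kersting, Sullivan and Hennig [2] proved local order $q+1$ for EK0. They proved global convergence only for $q=1$ and the integrated Wiener prior, with order 1. They gave numerical evidence for $q\ge2$ and left that case open.
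- Schober, Särkkä and Hennig [3] identified EK0 with a trapezoidal predictor–corrector method for $q=1$. For $q=2$ they identified its steady state with a third-order Nordsieck method.
- Tronarp, Kersting, Särkkä and Hennig [4] introduced EK1 and proved its A-stability on the linear test equation.
- Tronarp, Särkkä and Hennig [5] proved order $q$ for the maximum a posteriori estimate. That estimate solves a global nonlinear optimisation problem and in general differs from the output of the filter or its smoother.

Recent work [7] still refers to [2, 5] for convergence rates.

We settle the problem for all $q$, with one order more than the rate $h^q$ sought in [2]. We also give error bounds for EK1 that are independent of stiffness and dimension, and show that all our exponents are sharp.

The starting point is the idea of Teymur, Zygalakis and Calderhead [1]: *a Gaussian posterior mean given past derivative values is a multistep formula, and its posterior standard deviation is that formula's truncation error.* They used this to construct probabilistic Adams methods. We use it to analyse the filter, whose multistep weights are not explicit. A classical multistep formula with positive weights bounds the posterior variance. A small variance then forces the filter's own weights to be small, which gives stability. No analysis of the Riccati recursion is needed.

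## 2. Setting and results

Fix an integer $q\ge1$ and numbers $T>0$, $\kappa\ge1$, $L\ge0$. Constants $C$, and those implicit in $\lesssim$ and $\asymp$, depend only on these four numbers. In particular they do not depend on the dimension $d$. We write $|\cdot|$ for Euclidean and operator norms.

Let $y\in H^{q+1}(0,T;\mathbb R^d)$ solve $y'=f(t,y)$. Take a mesh
$$0=t_0<\dots<t_N=T,\qquad h/\kappa\le t_k-t_{k-1}\le h.$$

**The prior.** With $\dot B$ white noise, let
$$\mathcal AY=\Gamma(t)^{1/2}\dot B,\qquad \mathcal A=D^{q+1}-\sum_{j=0}^qF_jD^j,\qquad Y^{(j)}(0)=y^{(j)}(0)\quad(0\le j\le q).$$
Here $|F_j|\le L$, and $\Gamma$ is measurable and symmetric with $\kappa^{-1}I\le\Gamma(t)\le\kappa I$. This includes the integrated Wiener ($F_j=0$), integrated Ornstein–Uhlenbeck and Matérn priors, with the standard exact initialisation [6].

**The filter.** Fix a noise variance $R\ge0$; the usual choice is $R=0$. Let $m_n(t)$ and $P_n(t)$ be the mean and covariance of $Y(t)$ after $n$ observations. At step $k$, put $x_k=m_{k-1}(t_k)$, choose a matrix $J_k$, and define
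$$\ell_k\varphi=\varphi'(t_k)-J_k\varphi(t_k),\qquad c_k=f(t_k,x_k)-J_kx_k.$$
Then condition on $\ell_kY+\xi_k=c_k$, with independent $\xi_k\sim\mathcal N(0,RI)$, treating $J_k$ and $c_k$ as constants.

The Kalman recursion for $(Y,\dots,Y^{(q)})$ performs exactly this conditioning. The filter returns $m_n^{(i)}(t_n)$, and the Rauch–Tung–Striebel smoother returns $m_N$. The choice $J_k=0$ is **EK0**, and $J_k=\partial_xf(t_k,x_k)$ is **EK1**.

**Hypotheses.** Define the linearisation remainder
$$r_k=\ell_ky-c_k=f(t_k,y(t_k))-f(t_k,x_k)-J_k(y(t_k)-x_k).$$

- **(H)** There is $\delta\in(0,\infty]$ such that, whenever $|x_k-y(t_k)|\le\delta$, step $k$ is defined and
$$v\cdot J_kv\le L|v|^2\quad(v\in\mathbb R^d),\qquad |r_k|\le L|x_k-y(t_k)|.$$
- **(H′)** As (H), with $|J_k|\le L$ in addition.

If $f$ is Lipschitz in $x$ near the solution, (H′) holds, for a suitable $L$, for any bounded choice of $J_k$. This covers EK0, EK1 and approximate Jacobians.

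Hypothesis (H) allows arbitrary stiffness. For EK1 it holds with $\delta=2L/K$ if $L>0$, $v\cdot\partial_xf\,v\le L|v|^2$, and $\partial_xf$ is $K$-Lipschitz in $x$. For $f=\Lambda x+g(t,x)$ with $\Lambda$ dissipative, $L$ and $K$ depend only on $g$.

Put
$$\eta=(h^{2q}+hR)^{1/(2q)},\qquad G=\Gamma^{-1}\mathcal Ay,\qquad \tau_n=t_{\min(n+1,N)}.$$
Thus $\eta=h$ when $R=0$, and $G=y^{(q+1)}$ for the standard integrated Wiener prior. Let $\|G\|_{BV}$ be the supremum norm plus the total variation.

**Theorem 1 (convergence).** There are $\eta_0,C>0$, depending only on $q,T,\kappa,L$, such that the following holds in each of these cases, provided $M<\infty$.

| Case | Hypothesis | Order $\alpha$ | $M$ |
|---|---|---|---|
| (a) | (H) | $q$ | $\lVert G\rVert_{L^2}$ |
| (b) | (H) | $q+\frac{q}{2q+1}$ | $\lVert G\rVert_{BV}$ |
| (c) | (H′) | $q+1$ | $\lVert G\rVert_{BV}$ |

If $\eta\le\eta_0$ and $CM\eta^\alpha\le\delta$, then all steps are defined, and for $0\le n\le N$ and $0\le t\le\tau_n$,
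$$|y(t)-m_n(t)|\le CM\eta^\alpha,\qquad P_n(t)\le C\eta^{2q}I.$$
In case (c), also $|y^{(i)}(t)-m_n^{(i)}(t)|\le CM\eta^{q+1-i}$ for $1\le i\le q$.

**Theorem 2 (sharpness).** Let $d=T=1$, $F_j=0$, $\Gamma=1$, and use the uniform mesh $h=1/N$ with $N$ large.

1. For $R=0$, the orders in (a) and (c) cannot be improved.
2. Let $R=0$ and $y=t^{q+1}/(q+1)!$. There is a smooth function $J\le0$, depending on $h$, such that EK1 applied to $f(t,x)=J(t)(x-y(t))+y'(t)$ satisfies
$$|y(1)-m_N(1)|\gtrsim h^{q+q/(2q+1)}.$$
3. Let $R=h^p$ with $0\le p<2q-1$. For the same $y$, with $f(t,x)=y'(t)$ and $J_k=0$,
$$\max_n|y(t_n)-m_n(t_n)|\asymp\eta^{q+1}\asymp h^{(q+1)(p+1)/(2q)}.$$

For $q=1$, [2] allows $R=O(h)$. Part 3 shows that the natural extrapolation $R=O(h^q)$ does not give order $q$ when $q\ge3$. The threshold for full order is $R=O(h^{2q-1})$.

For $R=0$ the covariance is commonly multiplied by the quasi-maximum-likelihood estimate [4]
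$$\hat\sigma^2=\frac1{Nd}\sum_{k=1}^Nz_k\cdot S_k^{-1}z_k.$$
Here $z_k=c_k-\ell_km_{k-1}$, and $S_k$ is the covariance of $\ell_kY$ after $k-1$ observations.

**Theorem 3 (calibration).** Fix the problem and the prior. Assume $R=0$, (H′), $G\in BV$ and $\|G\|_{L^2}>0$. As $h\to0$,
$$\sqrt{Nd}\,\hat\sigma=\|\Gamma^{1/2}G\|_{L^2}+O(h),\qquad t_jh^{2q}\lesssim v\cdot P_n(t_j)v\lesssim h^{2q}$$
for all unit vectors $v$ and $1\le j\le n\le N$.

Consequently, at nodes bounded away from $0$, calibrated credible intervals have width of exact order $h^{q+1/2}$. The ratio of error to width is $O(h^{1/2})$, so the intervals are asymptotically conservative.

**Scope.** The proofs are deterministic. They therefore apply to adaptively chosen meshes and diffusions whose realised values satisfy the stated bounds. We do not treat unbounded mesh or diffusion ratios, inexact initial derivatives, or priors with a stiff drift.

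## 3. The filter as a multistep formula

In Sections 3–5, fix $n$, write $\tau=\tau_n$, and assume $v\cdot J_kv\le L|v|^2$ for $k\le n$. Unmarked sums run over $1\le k\le n$, and $\|\cdot\|_p$ is the $L^p(0,\tau)$ norm. We take $h\le\eta\le\eta_0\le1$.

The reproducing kernel Hilbert space of $Y-m_0$ on $[0,\tau]$ is
$$\mathcal H=\{\varphi\in H^{q+1}:\varphi^{(j)}(0)=0,\ j\le q\},\qquad \langle\varphi,\psi\rangle=\int_0^\tau\mathcal A\varphi\cdot\Gamma^{-1}\mathcal A\psi .$$
Write $\|\cdot\|$ for its norm. Extend its elements by zero to $t<0$, and add nodes $t_k=kh$ for $k<0$. We have
$$\max_{j\le q}\|\varphi^{(j)}\|_\infty\lesssim\|\varphi^{(q)}\|_\infty\le\|\varphi^{(q+1)}\|_1,\qquad \|\varphi\|\asymp\|\varphi^{(q+1)}\|_2. \tag{1}$$
The first statement follows by integration. The second follows from the first and from Gronwall's lemma applied to $|\varphi^{(q+1)}(t)|\le|\mathcal A\varphi(t)|+C\int_0^t|\varphi^{(q+1)}|$.

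Fix a smooth $\chi$ supported in $(-\frac12,\frac12)$ with $\chi(0)=1$, and set
$$\theta_k(t)=(t-t_k)\,\chi(\kappa(t-t_k)/h).$$
The supports $O_k\subset[0,\tau]$ of these functions are disjoint, $\theta_k$ vanishes at every node, and $|\theta_k^{(j)}|\lesssim h^{1-j}$. For a unit vector $w$, whatever the size of the matrices $J_j$,
$$\ell_j(\theta_kw)=\delta_{jk}w,\qquad \|\theta_kw\|\lesssim h^{1/2-q},\qquad |\langle u,\theta_kw\rangle|\lesssim h^{1/2-q}\|\mathcal Au\|_{L^2(O_k)}. \tag{2}$$

In particular $\ell=(\ell_1,\dots,\ell_n):\mathcal H\to\mathbb R^{nd}$ is onto. Gaussian conditioning gives
$$m_n=m_0+\ell^*V,\qquad V=(\ell\ell^*+R)^{-1}(c-\ell m_0). \tag{3}$$

Fix $t\in[0,\tau]$ and a unit vector $v$. Let $g\in\mathcal H$ represent $\varphi\mapsto v\cdot\varphi(t)$, and put
$$W=(\ell\ell^*+R)^{-1}\ell g,\qquad u=g-\ell^*W.$$
Then $v\cdot(m_n-m_0)(t)=\sum W_k\cdot(c_k-\ell_km_0)$. This is a multistep formula with weights $W_k$, and $u$ represents its truncation error:
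$$\langle u,\varphi\rangle=v\cdot\varphi(t)-\sum W_k\cdot\ell_k\varphi\quad(\varphi\in\mathcal H),\qquad \ell_ku=RW_k. \tag{4}$$
The posterior variance is $\langle g,g\rangle-W\cdot\ell g=\langle g,u\rangle$. Taking $\varphi=u$ and $\varphi=y-m_0$ in (4) therefore gives
$$v\cdot P_n(t)v=v\cdot u(t)=\|u\|^2+R\sum|W_k|^2, \tag{5}$$
$$v\cdot(y-m_n)(t)=\langle u,y-m_0\rangle+\sum W_k\cdot r_k. \tag{6}$$

## 4. A sampling inequality independent of stiffness

The first lemma is the known construction of positive quadrature rules by least squares; see [8].

**Lemma 4.** There is an integer $s=s(q,\kappa)\ge q$ such that every block $[t_{i-s},t_i]$ has weights $0<\beta_k\le2h$ with
$$p(t_i)-p(t_{i-s})=\sum_{k=i-s+1}^{i}\beta_kp'(t_k)$$
for all polynomials $p$ of degree at most $2q$.

*Proof.* Rescale the block to $[0,1]$, so that its steps satisfy $\Delta_k\le\kappa/s$. On polynomials of degree at most $2q-1$, consider the form $[a,b]=\sum_k\Delta_ka(t_k)b(t_k)$, summed over the block. It differs from $\int_0^1ab$ by at most
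$$(\kappa/s)\sup|(ab)'|\le C_q(\kappa/s)\|a\|_{L^2}\|b\|_{L^2}.$$
For large $s$ there is therefore a polynomial $b$ in this space with $[a,b]=\int_0^1a$ for all $a$, and $\sup|b-1|\le C_q'\kappa/s<1$. Take $\beta_k=\Delta_kb(t_k)$ and scale back. ∎

Positivity permits an energy argument like the one for algebraically stable Runge–Kutta methods [9].

**Lemma 5.** If $\eta_0$ is small enough, every $u\in\mathcal H$ satisfies
$$\|u\|_\infty\lesssim h^q\|u^{(q+1)}\|_1+h\sum|\ell_ku|.$$

*Proof.* Call the right side $K$, and put $U_j=\max_{k\le j}|u(t_k)|$. Fix $1\le j\le n$ and a block $I=[t_{i-s},t_i]$ with $i\le j$. Let $D_I=h^q\int_I|u^{(q+1)}|$, and let $p$ be the degree-$q$ Taylor polynomial of $u$ at $t_{i-s}$. On $I$,
$$|u-p|+h|u'-p'|\lesssim D_I,\qquad |p|+h|p'|\lesssim U_j+D_I.$$
The second bound follows from Lagrange's formula for $p$ at $q+1$ nodes of $I$.

Apply Lemma 4 to $|p|^2$ and replace $p$ by $u$:
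$$|u(t_i)|^2-|u(t_{i-s})|^2\le2\sum_{k=i-s+1}^i\beta_k\,u(t_k)\cdot u'(t_k)+CD_I(U_j+D_I).$$
Terms with $k\le0$ vanish. For $k\ge1$, the one-sided bound on $J_k$ gives
$$u(t_k)\cdot u'(t_k)\le LU_k^2+U_j|\ell_ku|.$$
Use $0<\beta_k\le2h$ and sum over the positive indices $i=j,j-s,j-2s,\dots$. This gives
$$|u(t_j)|^2\lesssim h\sum_{k=1}^jU_k^2+U_jK+K^2.$$
The right side is nondecreasing in $j$, so it also bounds $U_j^2$. Absorb $U_jK$ by Young's inequality, and absorb the term $k=j$ using that $h$ is small. The discrete Gronwall inequality, with $Nh\le\kappa T$, yields $U_n\lesssim K$.

Finally, any $t\in[0,\tau]$ lies in some $[t_j,t_{j+1}]$ with $j\le n$. Taylor's formula on $[t_{j-q},t_{j+1}]$ and Lagrange's formula at $t_{j-q},\dots,t_j$ give $|u(t)|\lesssim U_n+K$. ∎

## 5. The main estimate

**Proposition 6.** Suppose $u\in\mathcal H$ and $W_1,\dots,W_n\in\mathbb R^d$ satisfy
$$\Big|\langle u,\varphi\rangle+\sum W_k\cdot\ell_k\varphi\Big|\le\eta^{-q}\|\varphi\|_\infty+\|\varphi^{(q+1)}\|_1,\qquad |\ell_ku-RW_k|\le\eta^q \tag{7}$$
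for all $\varphi\in\mathcal H$ and $1\le k\le n$. Then:

1. $\|u\|\lesssim1$, $\ \|u\|_\infty\lesssim\eta^q$, and $\sum|W_k|^2\lesssim h\eta^{-2q}$.
2. $\|u^{(q)}\|_\infty\lesssim\eta^{q/(2q+1)}$.
3. If $|J_k|\le L$ for all $k\le n$, then $\|u^{(i)}\|_\infty\lesssim\eta^{q+1-i}$ for $1\le i\le q$.

*Proof of 1.* Put
$$\gamma=h^{2q-1}+R=\eta^{2q}/h,\qquad E=\|u\|^2+R\sum|W_k|^2.$$
Test (7) with $\theta_kw$. By (2) and $\eta\ge h$,
$$|W_k|\lesssim h^{1/2-q}\|\mathcal Au\|_{L^2(O_k)}+h^{1-q}.$$
Hence
$$\gamma|W_k|^2\lesssim\|\mathcal Au\|_{L^2(O_k)}^2+R|W_k|^2+h. \tag{8}$$
Summation and Cauchy–Schwarz give
$$\gamma\sum|W_k|^2\lesssim1+E,\qquad \sum|W_k|\lesssim\eta^{-q}\sqrt{1+E}. \tag{9}$$
By Lemma 5 and $hR\le\eta^{2q}$,
$$\|u\|_\infty\lesssim h^q\sqrt E+hR\sum|W_k|+\eta^q\lesssim\eta^q\sqrt{1+E}.$$
Now test (7) with $u$:
$$E\le\eta^{-q}\|u\|_\infty+\|u^{(q+1)}\|_1+\eta^q\sum|W_k|\lesssim\sqrt{1+E}.$$
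Thus $E\lesssim1$, and all three bounds follow.

*Proof of 2.* The $q$th backward difference quotient of $u$ at $t$ with step $a>0$ is an average of $u^{(q)}$ over $[t-qa,t]$. Hence
$$|u^{(q)}(t)|\le2^qa^{-q}\|u\|_\infty+\sqrt{qa}\,\|u^{(q+1)}\|_2\lesssim a^{-q}\eta^q+\sqrt a.$$
Take $a=\eta^{2q/(2q+1)}$.

*Proof of 3.* We localise the energy estimate with an exponential weight, a device familiar from maximum-norm estimates for finite elements. Put $u_i=\eta^{i-q-1}u^{(i)}$ for $1\le i\le q+1$, and $W_k=0$ for $k\le0$. We must show $\|u_i\|_\infty\lesssim1$ for $i\le q$.

*Step 1: remove lower-order terms.* Part 1, (1) and (9) give
$$|\mathcal Au-u^{(q+1)}|\lesssim1,\qquad \|\mathcal Au\|_1\lesssim1,\qquad \sum|W_k|\lesssim\eta^{-q},\qquad |J_ku(t_k)|\lesssim\eta^q.$$
Also $|\mathcal A\varphi-\varphi^{(q+1)}|\lesssim\|\varphi^{(q+1)}\|_1$. Since $|J_k|\le L$, (7) implies
$$\Big|\int_0^\tau u^{(q+1)}\cdot\Gamma^{-1}\varphi^{(q+1)}+\sum W_k\cdot\varphi'(t_k)\Big|\lesssim\eta^{-q}\|\varphi'\|_1+\|\varphi^{(q+1)}\|_1, \tag{10}$$
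$$|u'(t_k)-RW_k|\lesssim\eta^q. \tag{11}$$

*Step 2: a local estimate.* Partition $(-\infty,\tau)$ into half-open intervals $I$ of length $2q\eta$. Every node in such an interval has index at most $n$.

Split $I$ into $2q$ half-open pieces of length $\eta$. Each contains at least $\lfloor\eta/h\rfloor\ge\eta/(2h)$ nodes. In every second piece choose a node minimising $|u'|$. This gives $q$ nodes at mutual distance at least $\eta$. Since $I$ contains $\lesssim\eta/h$ nodes, (11) shows that at each chosen node
$$\eta|u'|^2\le2h\sum_{t_k\in I}|u'(t_k)|^2\lesssim\eta^{2q}\Big(R\sum_{t_k\in I}|W_k|^2+\eta\Big).$$
Taylor's formula of degree $q-1$ for $u'$, with Lagrange's formula at the chosen nodes, gives
$$\eta^{i-1}\sup_I|u^{(i)}|\lesssim\max_{\text{chosen nodes}}|u'|+\eta^{q-1/2}\|u^{(q+1)}\|_{L^2(I)}\qquad(1\le i\le q).$$
Therefore
$$\eta\sup_I|u_i|^2\lesssim\|u^{(q+1)}\|^2_{L^2(I)}+R\sum_{t_k\in I}|W_k|^2+\eta\qquad(1\le i\le q). \tag{12}$$

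*Step 3: the weight.* Fix $t_*\in[0,\tau)$ and $0<\varepsilon\le1$. Set
$$\rho(t)=\exp\Big(-\varepsilon\sqrt{1+(t-t_*)^2/\eta^2}\Big),\qquad\rho_k=\rho(t_k).$$
With constants independent of $\varepsilon$ and $t_*$, the weight varies by a bounded factor on intervals of length $2q\eta$, and
$$|\rho^{(j)}|\lesssim\varepsilon\eta^{-j}\rho\quad(1\le j\le q),\qquad \int_{\mathbb R}\rho+h\sum\rho_k\lesssim\eta/\varepsilon. \tag{13}$$
Define, with integrals over $[0,\tau]$,
$$E_\rho=\int\rho|u^{(q+1)}|^2+R\sum\rho_k|W_k|^2,\qquad Z=\sum_{i=1}^{q+1}\int\rho|u_i|^2+\gamma\sum\rho_k|W_k|^2.$$
Multiply (12) by $\sup_I\rho$ and (8) by $\rho_k$, and sum. Using $|\mathcal Au|^2\lesssim|u^{(q+1)}|^2+1$ and (13), we obtain
$$Z\lesssim E_\rho+\eta/\varepsilon. \tag{14}$$

*Step 4: the weighted energy.* Test (10) with $\varphi(t)=\int_0^t\rho u'$, which belongs to $\mathcal H$. Leibniz's rule, (13) and (11) give
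$$|\varphi^{(q+1)}-\rho u^{(q+1)}|\lesssim\varepsilon\rho\sum_{i=1}^q|u_i|,\qquad W_k\cdot\varphi'(t_k)\ge R\rho_k|W_k|^2-C\eta^q\rho_k|W_k|.$$
Also $\eta^{-q}|\varphi'|=\rho|u_1|$. Since $\Gamma^{-1}\ge\kappa^{-1}I$, it follows that
$$E_\rho\lesssim\varepsilon Z+\sum_{i=1}^{q+1}\int\rho|u_i|+\eta^q\sum\rho_k|W_k|\lesssim\varepsilon Z+\sqrt{\eta/\varepsilon}\,\sqrt Z.$$
The last step uses Cauchy–Schwarz, (13) and $\eta^q=\sqrt{h\gamma}$.

Insert this in (14), and fix $\varepsilon$ small enough to absorb $\varepsilon Z$. We obtain $Z\lesssim\eta$. On the interval $I$ containing $t_*$ we have $\rho\gtrsim1$, so (12) gives
$$\eta|u_i(t_*)|^2\lesssim Z+\eta\lesssim\eta.$$
Since $t_*$ was arbitrary and $u_i$ is continuous for $i\le q$, this proves part 3. ∎

## 6. Proof of Theorem 1

Since $\mathcal Am_0=0$, we have $\langle\varphi,y-m_0\rangle=\int_0^\tau\mathcal A\varphi\cdot G$. Hence, for $\varphi\in\mathcal H$,
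$$|\langle\varphi,y-m_0\rangle|\lesssim\min\Big\{\|G\|_2\|\varphi\|,\ \ \|G\|_\infty\|\varphi^{(q+1)}\|_1,\ \ \|G\|_{BV}\|\varphi^{(q)}\|_\infty\Big\}. \tag{15}$$
For the third bound, integrate $\int\varphi^{(q+1)}\cdot G$ by parts once and apply (1) to the lower-order terms.

Put $e_n=\sup_{[0,\tau_n]}|y-m_n|$. Suppose inductively that $e_k\le\delta$ for all $k<n$, which is vacuous for $n=0$. Since $|x_k-y(t_k)|\le e_{k-1}$, the hypothesis applies at steps $1,\dots,n$, and $|r_k|\le Le_{k-1}$.

Take $(u,W)$ from (4). The pair $\eta^{-q}(u,W)$ satisfies (7), so Proposition 6 gives
$$\|u\|\lesssim\eta^q,\quad \|u\|_\infty\lesssim\eta^{2q},\quad \sum|W_k|^2\lesssim h,\quad \|u^{(q)}\|_\infty\lesssim\eta^{q+q/(2q+1)}. \tag{16}$$
Under (H′) it also gives $\|u^{(q)}\|_\infty\lesssim\eta^{q+1}$.

The covariance bound follows from (5). In each of the three cases, (15) gives $|\langle u,y-m_0\rangle|\lesssim M\eta^\alpha$. Apply Cauchy–Schwarz to the sum in (6), and take the supremum over $t$ and $v$:
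$$e_n^2\le C_1M^2\eta^{2\alpha}+C_1h\sum_{k=0}^{n-1}e_k^2.$$
By induction,
$$e_n^2\le C_1(1+C_1h)^nM^2\eta^{2\alpha}\le C_1\exp(C_1\kappa T)\,M^2\eta^{2\alpha}.$$
For suitable $C$, the assumption $CM\eta^\alpha\le\delta$ closes the induction.

It remains to bound the derivatives in case (c). By (3), the error $e=y-m_n\in\mathcal H$ satisfies
$$\langle e,\varphi\rangle+\sum V_k\cdot\ell_k\varphi=\langle y-m_0,\varphi\rangle,\qquad \ell_ke-RV_k=r_k.$$
If $M=0$, then $e=0$ by what was just proved. Otherwise, (15) and $|r_k|\lesssim M\eta^{q+1}$ show that $(e,V)/(CM)$ satisfies (7). Part 3 of Proposition 6 completes the proof. ∎

## 7. Proof of Theorem 2

Fix a smooth $b\ge0$ supported in $(0,1)$ with integral 1, and extend it periodically. Put
$$a(t)=h^q\int_0^tb(x/h)\,dx.$$
Then $a\in\mathcal H$, $a'$ vanishes at all nodes, $0\le a\le a(1)=h^q$, and $|a^{(j)}|\lesssim h^{q+1-j}$ for $1\le j\le q+2$. In all examples below, $m_0=0$.

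**Part 1.** Take $y=a$ for case (a) and $y=ha$ for case (c), with $f(t,x)=y'(t)$ and $J_k=0$. In both cases $M\lesssim1$. All data vanish, so $m_N=0$. The errors at $t=1$ are $h^q$ and $h^{q+1}$ respectively.

**Part 2.** The example is of Prothero–Robinson type [10]. Let $\omega=h^{-2q/(2q+1)}$, so that $\omega h\to0$ and $\omega^{q+1/2}=h^{-q}$. Choose a smooth $0\le\zeta\le1$ equal to 1 on $(-\infty,1]$ and to 0 on $[2,\infty)$. Set
$$J(t)=-\omega\,\zeta(\omega(1-t)).$$
Then $r_k=0$, and (H) holds with $L=0$ and $\delta=\infty$. Take $u$ from (4) with $n=N$ and $t=v=1$. By (6),
$$y(1)-m_N(1)=\langle u,y\rangle=u^{(q)}(1). \tag{17}$$

We first bound $u(1)$ from below. The function $\Phi(t)=\exp\int_0^tJ$ takes values in $[\exp(-2),1]$. For $1\le j\le q+1$, we have $|\Phi^{(j)}|\lesssim\omega^j$, and $\Phi^{(j)}$ vanishes outside an interval of length $2/\omega$. Therefore
$$\|\Phi a\|\lesssim h^q\omega^{q+1/2}+\sum_{j=1}^{q+1}(h\omega)^{q+1-j}\lesssim1.$$
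Moreover $\ell_k(\Phi a)=\Phi(t_k)a'(t_k)=0$. So (4) gives
$$h^q\lesssim\Phi(1)a(1)=\langle u,\Phi a\rangle\lesssim\|u\|.$$
By (5), $u(1)=\|u\|^2\gtrsim h^{2q}$.

For small $h$ we have $J=-\omega$ on $I=[1-qh,1]$. Thus $w=u'+\omega u$ vanishes at the $q+1$ nodes of $I$. By (16), $\|u^{(q)}\|_\infty\lesssim h^q\omega^{-1/2}$, and so
$$\|w^{(q)}\|_{L^2(I)}\lesssim h^q+\omega h^{1/2}\cdot h^q\omega^{-1/2}\lesssim h^q.$$
By Rolle's theorem each $w^{(j)}$ with $j<q$ has a zero in $I$. Successive integration gives $|w^{(j)}|\lesssim h^{2q-j-1/2}$ on $I$. The identity
$$u^{(q)}=(-\omega)^qu+\sum_{j=0}^{q-1}(-\omega)^{q-1-j}w^{(j)}$$
now yields
$$|u^{(q)}(1)|\ge C^{-1}\omega^qh^{2q}-Ch^{q+1/2}.$$
Here $\omega^qh^{2q}=h^{q+q/(2q+1)}$, and $q/(2q+1)<1/2$. The claim follows from (17).

**Part 3.** The upper bound is Theorem 1(c). By (3), $m_n$ minimises
$$\|\varphi\|^2+R^{-1}\sum_{k\le n}|\varphi'(t_k)-y'(t_k)|^2$$
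over $\mathcal H$. Comparison with $\varphi=0$ gives $\|m_n\|^2\le t_n^{2q+1}/(hR)$. By Taylor's formula,
$$|m_n(t_n)|\le\frac{t_n^{q+1/2}}{q!}\|m_n\|\le\frac{t_n^{2q+1}}{q!\sqrt{hR}}.$$
Choose the largest $n$ with $t_n^q\le\sqrt{hR}/(2q+2)$. Since $0\le p<2q-1$, we have $h\ll(hR)^{1/(2q)}\asymp\eta\ll1$, and hence $t_n\asymp\eta$. For this $n$, $|m_n(t_n)|\le y(t_n)/2$. The error is therefore at least $y(t_n)/2\gtrsim\eta^{q+1}$. ∎

## 8. Proof of Theorem 3

**The scale.** The analogous asymptotics for Gaussian process interpolation appear in [11]. Take $n=N$. The innovations decomposition of a Gaussian quadratic form, together with (3), gives
$$Nd\,\hat\sigma^2=(c-\ell m_0)\cdot(\ell\ell^*)^{-1}(c-\ell m_0)=\|m_N-m_0\|^2.$$
The function $m_N-m_0$ has minimal norm among solutions of $\ell\varphi=c-\ell m_0$. By (2), another solution is $y-m_0-\sum\theta_kr_k$. The supports $O_k$ are disjoint, and $r_k=O(h^{q+1})$ by Theorem 1(c). Hence
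$$\|m_N-m_0\|\le\|y-m_0\|+Ch^{-q}\max_k|r_k|=\|y-m_0\|+O(h).$$
Conversely, Theorem 1(c) gives $\|(y-m_N)^{(q)}\|_\infty=O(h)$. By (15),
$$\|m_N-m_0\|\,\|y-m_0\|\ge\langle m_N-m_0,y-m_0\rangle=\|y-m_0\|^2+O(h).$$
Since $\|y-m_0\|=\|\Gamma^{1/2}G\|_2>0$, the first assertion follows.

**The variance.** The upper bound is in Theorem 1. For the lower bound, take $(u,W)$ from (4) with $t=t_j$. Since $\theta_k(t_j)=0$, (2) and (4) give $|W_k|\lesssim h^{1/2-q}\|\mathcal Au\|_{L^2(O_k)}$. Hence $\sum|W_k|\lesssim h^{-q}\|u\|$.

With $b$ as in Section 7, define $a$ by $a(0)=0$,
$$a'(t)=h^q\,b\Big(\frac{t-t_{i-1}}{t_i-t_{i-1}}\Big)\quad\text{on }[t_{i-1},t_i],\ 1\le i\le j,$$
and $a'=0$ after $t_j$. Then $\varphi=av$ satisfies
$$v\cdot\varphi(t_j)=h^qt_j,\qquad\|\varphi\|\lesssim\sqrt{t_j},\qquad|\ell_k\varphi|\le Lh^qt_j.$$
Inserting $\varphi$ in (4) gives
$$h^qt_j\lesssim(\sqrt{t_j}+t_j)\|u\|\lesssim\sqrt{t_j}\,\|u\|.$$
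By (5), $v\cdot P_n(t_j)v=\|u\|^2\gtrsim t_jh^{2q}$. ∎

## References

1. O. Teymur, K. Zygalakis, B. Calderhead. Probabilistic linear multistep methods. *NIPS*, 2016.
2. H. Kersting, T. J. Sullivan, P. Hennig. Convergence rates of Gaussian ODE filters. *Stat. Comput.* 30 (2020), 1791–1816.
3. M. Schober, S. Särkkä, P. Hennig. A probabilistic model for the numerical solution of initial value problems. *Stat. Comput.* 29 (2019).
4. F. Tronarp, H. Kersting, S. Särkkä, P. Hennig. Probabilistic solutions to ordinary differential equations as nonlinear Bayesian filtering: a new perspective. *Stat. Comput.* 29 (2019).
5. F. Tronarp, S. Särkkä, P. Hennig. Bayesian ODE solvers: the maximum a posteriori estimate. *Stat. Comput.* 31 (2021).
6. N. Krämer, P. Hennig. Stable implementation of probabilistic ODE solvers. *J. Mach. Learn. Res.* 25 (2024).
7. N. Bosch. Stable and scalable probabilistic numerical solvers for stiff and high-dimensional ODEs. arXiv:2606.08203, 2026.
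8. D. Huybrechs. Stable high-order quadrature rules with equidistant points. *J. Comput. Appl. Math.* 231 (2009).
9. K. Burrage, J. C. Butcher. Stability criteria for implicit Runge–Kutta methods. *SIAM J. Numer. Anal.* 16 (1979).
10. A. Prothero, A. Robinson. On the stability and accuracy of one-step methods for solving stiff systems of ordinary differential equations. *Math. Comp.* 28 (1974).
11. T. Karvonen, G. Wynne, F. Tronarp, C. J. Oates, S. Särkkä. Maximum likelihood estimation and uncertainty quantification for Gaussian process approximation of deterministic functions. *SIAM/ASA J. Uncertain. Quantif.* 8 (2020).
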